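\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of Global Well-Posedness for the Discrete Coagulation-Fragmentation Equation with Growth, Decay and Sedimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Banasiak, Joel and Shindin showed that the discrete coagulation--fragmentation equation with growth, decay and sedimentation has unique global classical solutions when fragmentation dominates the other processes. We give a short proof of their theorem, under the same assumptions on the coefficients and for a larger class of initial data. The proof uses no semigroup theory, interpolation or singular Gronwall inequality. The whole local theory comes from one contraction, which is estimated by taking a norm in time before summing over the cluster sizes.
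\end{abstract}

\section{Introduction}
A population of clusters, each made of finitely many identical units, evolves as its members merge and break up. The rate equations for merging go back to Smoluchowski \cite{Smo}, and break-up was added by Becker and D\"oring \cite{BD} and by Blatz and Tobolsky \cite{BT}. The monograph \cite{BLL} surveys the resulting theory. If the units are living cells, as in algal flocs \cite{Jac}, a cluster may also gain a unit, lose one, or sink out of the system. Following \cite{BJS}, we describe the numbers $f_i(t)$ of clusters of size $i\ge1$ by
\begin{equation}\label{model}
\begin{split}
\frac{df_i}{dt}&=g_{i-1}f_{i-1}+d_{i+1}f_{i+1}-\theta_if_i+\sum_{j>i}a_jb_{i,j}f_j\\
&\quad+\frac12\sum_{j<i}k_{i-j,j}f_{i-j}f_j-\sum_{j\ge1}k_{i,j}f_if_j,
\qquad f_i(0)=\mathring f_i,
\end{split}
\end{equation}
where $\theta_i=a_i+g_i+d_i+s_i$ and $g_0f_0=0$. Here $a_i$, $g_i$, $d_i$ and $s_i$ are the rates of fragmentation, growth, decay and sedimentation, $b_{i,j}$ is the mean number of fragments of size $i$ produced by a cluster of size $j$, and $k_{i,j}=k_{j,i}$ is the coagulation kernel. All coefficients are non-negative, $a_1=0$, and
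\begin{equation}\label{mass}
a_i>0,\qquad \sum_{j<i}jb_{j,i}=i,\qquad i\ge2.
\end{equation}

Da Costa \cite{daC} used moment estimates to show that strong fragmentation yields global mass-conserving solutions even for rapidly growing kernels; see \cite{ELMP} for continuous sizes. Classical solutions were constructed by Banasiak \cite{Ban12} for polynomially bounded fragmentation rates. Banasiak, Joel and Shindin \cite[Theorems 3.4 and 3.7]{BJS} removed the polynomial bound and treated the full system \eqref{model}. Their starting point is that the linear part generates an analytic semigroup, which rests on \cite{BJS18} and the Arendt--Rhandi theorem \cite{AR}. They then identify interpolation spaces, construct a mild solution, and prove that it is H\"older continuous in time and hence classical. A singular Gronwall inequality is needed in this step, and again to pass from moment bounds to global existence. In the continuous case, Banasiak \cite{Ban19} later obtained the generation theorem by the Miyadera--Voigt method and organized the moment bounds as an induction. Analytic semigroups remain the basis of that paper and of the related works \cite{KLL,LW,Shi}.

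Our aim is to prove the theorem of \cite{BJS} without this apparatus. We integrate only the diagonal loss term, one scalar equation at a time, and regard all other terms as a forcing. The forcing is measured by taking the $L^r$ norm in time of each component and then summing over the sizes. In such norms the scalar equations gain a full factor $1+\theta_i$, with constant one, for every $1\le r\le\infty$, whereas the linear gain terms cost strictly less than that. The case $r=1$ gives a contraction. The same estimate with $1<r<\infty$ gives continuity in the intermediate spaces, and with $r=\infty$ it shows that the solution is classical.

Several ingredients are borrowed. Norms with this order of integration and summation were introduced by Chemin and Lerner \cite{CL} for the Navier--Stokes equations, with frequency blocks in place of cluster sizes. For $r=1$ our linear estimate is the Miyadera--Voigt condition \cite{Voi}, used for fragmentation in \cite{BJS18,Ban19}. Lemma~\ref{lemA} is the moment inequality of \cite{BJS18,BJS}, and the a priori bounds of Section~\ref{secGlobal} follow \cite{daC,BJS,Ban19}. The simplification consists in using the mixed norms to replace the linear theory and the regularity theory. Everything needed is proved below from Banach's fixed point theorem, Fatou's lemma and the inequalities of H\"older, Young and Gronwall.

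Section~\ref{secPre} contains the linear estimates. In Section~\ref{secWP} we construct local classical solutions (Theorem~\ref{thLocal}) and show that the non-negative ones are global (Theorem~\ref{thGlobal}). The numerical scheme of \cite{BJS} is not discussed.

\section{Preliminaries}\label{secPre}
\subsection{The linear part}
Put $\lambda_i=1+\theta_i$. For $q\ge1$ and $0\le\beta\le1$, let $X_{q,\beta}$ be the Banach space of real sequences $x=(x_i)_{i\ge1}$ for which
\[
\|x\|_{q,\beta}=\sum_{i\ge1}i^q\lambda_i^\beta|x_i|
\]
is finite, and let $X_{q,\beta}^+$ be its non-negative cone. The index $\beta$ is omitted when it is zero. These norms are non-decreasing in both indices. We write \eqref{model} as
\begin{equation}\label{abstract}
f'=-\lambda f+F(f),\qquad F(x)=Ax+Q(x,x),
\end{equation}
where $(\lambda x)_i=\lambda_ix_i$ and
\begin{align*}
(Ax)_i&=x_i+g_{i-1}x_{i-1}+d_{i+1}x_{i+1}+\sum_{j>i}a_jb_{i,j}x_j,\\
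Q(x,y)_i&=\frac12\sum_{j<i}k_{i-j,j}x_{i-j}y_j-x_i\sum_{j\ge1}k_{i,j}y_j.
\end{align*}
The matrix $A$ has non-negative entries. As in \cite{BJS}, the dominance of fragmentation is expressed by the assumption that, for some $p_0>1$,
\begin{equation}\label{H1}
\liminf_{i\to\infty}\frac{a_i}{\theta_i}\phi_i(p_0)>0,
\qquad\text{where}\quad \phi_i(q)=1-\sum_{j<i}\Bigl(\frac ji\Bigr)^qb_{j,i}.
\end{equation}

\begin{lemma}\label{lemA}
If \eqref{H1} holds, then for every $q>1$ there are $\delta_q\in(0,1)$ and $c_q>0$ such that
\begin{equation}\label{Abound}
\|Ax\|_q\le(1-\delta_q)\|x\|_{q,1}+c_q\|x\|_q,\qquad x\in X_{q,1}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{mass}, $\phi_i(q)=\sum_{j<i}(j/i)b_{j,i}\bigl(1-(j/i)^{q-1}\bigr)$ for $i\ge2$. We have $1-y^\sigma\ge\min\{1,\sigma\}(1-y)$ for $0\le y\le1$ and $\sigma>0$. Taking $y=(j/i)^{p_0-1}$ and $\sigma=(q-1)/(p_0-1)$ gives $\phi_i(q)\ge\min\{1,\sigma\}\phi_i(p_0)$. Hence there is $\delta_q\in(0,1)$ with $a_i\phi_i(q)\ge2\delta_q\theta_i$ for large $i$. The $i$-th unit vector $e_i$ satisfies
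\begin{equation}\label{column}
i^{-q}\|Ae_i\|_q=1+\Bigl(1+\frac1i\Bigr)^qg_i+\Bigl(1-\frac1i\Bigr)^qd_i+a_i\bigl(1-\phi_i(q)\bigr).
\end{equation}
For large $i$ we also have $(1+1/i)^q\le1+\delta_q$, so the right-hand side is at most $\lambda_i-\delta_q\theta_i$. For a suitable $c_q$, it is therefore at most $(1-\delta_q)\lambda_i+c_q$ for all $i$. Multiply by $i^q|x_i|$ and sum.
\end{proof}

\subsection{Mixed spaces}
Fix $p>1$ and $T>0$. For a sequence $u=(u_i)$ of measurable functions on $(0,T)$, and for $1\le r\le\infty$ and $0\le\beta\le1$, set
\[
[u]_{r,\beta}=\sum_{i\ge1}i^p\lambda_i^\beta\|u_i\|_{L^r(0,T)},\qquad [u]_r=[u]_{r,0}.
\]
Thus $[\cdot]_{1,\beta}$ is the norm of $L^1(0,T;X_{p,\beta})$. At the other end of the scale, the Weierstrass $M$-test gives
\begin{equation}\label{Mtest}
u_i\in C([0,T])\text{ for all }i,\quad [u]_{\infty,\beta}<\infty
\quad\Longrightarrow\quad u\in C([0,T],X_{p,\beta}).
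\end{equation}
Let $y_j=\|u_j\|_{L^r}$. Since $A$ has non-negative entries, $\|(Au)_i\|_{L^r}\le(Ay)_i$, and \eqref{Abound} yields
\begin{equation}\label{Amixed}
[Au]_r\le(1-\delta_p)[u]_{r,1}+c_p[u]_r.
\end{equation}
Finally, let $u=U(x,h)$ be the solution of the uncoupled equations $u'=-\lambda u+h$, $u(0)=x$, that is,
\[
u_i(t)=e^{-\lambda_it}x_i+\int_0^te^{-\lambda_i(t-\tau)}h_i(\tau)\,d\tau.
\]

\begin{lemma}\label{lemU}
Let $1\le r\le\infty$, $\beta=1-1/r$ and $0\le\gamma\le1$. Then $u=U(x,h)$ satisfies
\begin{align}
[u]_{r,\gamma}&\le T^{(1-\gamma)/r}\|x\|_{p,\beta}+T^{1-\gamma}[h]_r,\label{U1}\\
[u]_{\infty,\beta}&\le\|x\|_{p,\beta}+[h]_r.\label{U2}
\end{align}
\end{lemma}
\begin{proof}
Let $E_i(t)=e^{-\lambda_it}$ on $(0,T)$. Then $\|E_i\|_{L^1}\le\min\{T,\lambda_i^{-1}\}\le T^{1-\gamma}\lambda_i^{-\gamma}$. As $0<E_i\le1$, we also have $\|E_i\|_{L^s}\le\|E_i\|_{L^1}^{1/s}$ for $1\le s\le\infty$. Young's convolution inequality and H\"older's inequality give, respectively,
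\begin{align*}
\lambda_i^\gamma\|u_i\|_{L^r}&\le T^{(1-\gamma)/r}\lambda_i^{\gamma\beta}|x_i|+T^{1-\gamma}\|h_i\|_{L^r},\\
\|u_i\|_{L^\infty}&\le|x_i|+\|E_i\|_{L^{1/\beta}}\|h_i\|_{L^r}\le|x_i|+\lambda_i^{-\beta}\|h_i\|_{L^r}.
\end{align*}
Multiply the first line by $i^p$ and the second by $i^p\lambda_i^\beta$, sum, and use $\lambda_i^{\gamma\beta}\le\lambda_i^\beta$.
\end{proof}

\section{Global well-posedness}\label{secWP}
On the coagulation kernel we impose the condition of \cite{BJS}: for some $\kappa>0$ and $0<\alpha<1$,
\begin{equation}\label{H2}
k_{i,j}\le\kappa(\lambda_i^\alpha+\lambda_j^\alpha),\qquad i,j\ge1.
\end{equation}
Since $i+j\le2ij$, we have $\frac12(i+j)^p+i^p\le2^pi^pj^p$, and therefore
\begin{equation}\label{Qmixed}
\begin{split}
[Q(u,v)]_r&\le2^p\kappa\sum_{i,j}i^pj^p(\lambda_i^\alpha+\lambda_j^\alpha)\|u_iv_j\|_{L^r}\\
&\le2^p\kappa\bigl([u]_{r,\alpha}[v]_\infty+[u]_\infty[v]_{r,\alpha}\bigr).
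\end{split}
\end{equation}
Applied to sequences that do not depend on time, with $r=\infty$, the bounds \eqref{Amixed} and \eqref{Qmixed} show that $F:X_{p,1}\to X_p$ is continuous and that $\|F(x)\|_p\le C(1+\|x\|_p)\|x\|_{p,1}$.

A \emph{classical solution} on $[0,T)$ is a function
\[
f\in C([0,T),X_p)\cap C^1((0,T),X_p)\cap C((0,T),X_{p,1})
\]
that satisfies \eqref{abstract} on $(0,T)$. A \emph{strong solution} on $[0,T]$ is a function $f\in C([0,T],X_p)\cap L^1(0,T;X_{p,1})$ whose components are absolutely continuous and satisfy \eqref{abstract} almost everywhere. Strong solutions can be restricted, shifted in time and concatenated.

If $f$ is a strong solution with $f(0)=x$, then $h=F(f)$ belongs to $L^1(0,T;X_p)$ and $f=U(x,h)$. Hence $h$ is a fixed point of
\[
\Psi(h)=F(U(x,h)).
\]
Conversely, if $x\in X_p$ and $h\in L^1(0,T;X_p)$ is a fixed point of $\Psi$, then $U(x,h)$ is a strong solution, by \eqref{Mtest} and Lemma~\ref{lemU} with $r=1$.

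\subsection{Local analysis}\label{secLocal}
The point of the next lemma is that the existence time depends only on the $X_p$ norm of the datum, and that any additional regularity persists for that whole time.

\begin{lemma}\label{lemLocal}
Let $p>1$ and assume \eqref{H1} and \eqref{H2}. Two strong solutions with the same initial value agree wherever both are defined. For every $M>0$ there are $T_M,C_M>0$ such that each $x\in X_p$ with $\|x\|_p\le M$ is the initial value of a strong solution $f$ on $[0,T_M]$, and
\begin{enumerate}
\item[(i)] $\int_0^{T_M}\|f(t)\|_{p,1}\,dt\le C_M$;
\item[(ii)] if $x\ge0$, then $f\ge0$;
\item[(iii)] if $x\in X_{p,\beta}$ for some $0\le\beta\le1$, then $f\in C([0,T_M],X_{p,\beta})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) \emph{Existence.} Put
\[
\delta=\delta_p,\qquad \rho=1-\frac\delta2,\qquad R=\frac{2M}\delta,\qquad L=c_p+2^{p+2}\kappa(M+R),
\]
and define $T_M$ by $LT_M^{1-\alpha}=\delta/2$. Let $0<T\le T_M$ and let $B$ be the ball $[h]_1\le R$ in $L^1(0,T;X_p)$. For $h\in B$ and $u=U(x,h)$, Lemma~\ref{lemU} with $r=1$ gives
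\begin{equation}\label{ubounds}
[u]_\infty\le M+R,\qquad [u]_{1,\gamma}\le T^{1-\gamma}(M+R),\quad 0\le\gamma\le1.
\end{equation}
Now let $1\le r\le\infty$ and $\beta=1-1/r$. Using \eqref{Amixed}, \eqref{Qmixed} and the first bound in \eqref{ubounds}, and then \eqref{U1}, we obtain
\begin{equation}\label{key}
\begin{split}
[\Psi(h)]_r&\le(1-\delta)[u]_{r,1}+L[u]_{r,\alpha}\\
&\le\rho[h]_r+\bigl(1-\delta+LT^{(1-\alpha)/r}\bigr)\|x\|_{p,\beta}.
\end{split}
\end{equation}
For $r=1$ the right-hand side is at most $\rho(R+M)\le R$, so $\Psi(B)\subset B$.

Take another $\tilde h\in B$ and put $\tilde u=U(x,\tilde h)$, $w=u-\tilde u=U(0,h-\tilde h)$ and $\eta=[h-\tilde h]_1$. By Lemma~\ref{lemU}, $[w]_\infty\le\eta$ and $[w]_{1,\gamma}\le T^{1-\gamma}\eta$. Since
\[
F(u)-F(\tilde u)=Aw+Q(w,u)+Q(\tilde u,w),
\]
the bounds \eqref{Amixed}, \eqref{Qmixed} and \eqref{ubounds} give
\[
[\Psi(h)-\Psi(\tilde h)]_1\le(1-\delta+LT^{1-\alpha})\eta\le\rho\eta.
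\]
So $\Psi$ has exactly one fixed point $h$ in $B$. For $T=T_M$ this provides the solution $f=U(x,h)$, and (i) holds with $C_M=M+R$ by \eqref{ubounds}.

(b) \emph{Uniqueness.} Let $f$ and $\tilde f$ be strong solutions with the same initial value. If they differ somewhere, shift to zero the last time up to which they agree, and take $M>\|f(0)\|_p$. The functions $F(f)$ and $F(\tilde f)$ are integrable, so both belong to $B$ when $T$ is small. Both are fixed points of $\Psi$. Hence $f=\tilde f$ on $[0,T]$, a contradiction.

(c) \emph{Positivity.} Let $u^+$ be the componentwise positive part of $u$. Passing from $u,\tilde u$ to $u^+,\tilde u^+$ does not increase the mixed norms of these sequences or of their difference. So, by the estimates in (a), $h\mapsto F(U(x,h)^+)$ is also a contraction of $B$. Its fixed point yields a solution of
\[
u'=-\lambda u+F(u^+),\qquad u(0)=x.
\]
The only negative term of $F(u^+)_i$ contains the factor $u_i^+$. Therefore $u_i'\ge0$ almost everywhere on the set where $u_i<0$. If $x\ge0$, no $u_i$ can become negative. Then $u$ is a strong solution of \eqref{abstract}, and $u=f$ by (b).

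(d) \emph{Regularity.} Let $x\in X_{p,\beta}$ and $r=1/(1-\beta)\in[1,\infty]$. The iterates $h^0=0$, $h^{n+1}=\Psi(h^n)$ stay in $B$ and converge to $h$ in $L^1(0,T;X_p)$, hence almost everywhere along a subsequence. As $\rho<1$, \eqref{key} shows that $\sup_n[h^n]_r<\infty$, and Fatou's lemma gives $[h]_r<\infty$. Now (iii) follows from \eqref{U2} and \eqref{Mtest}.
\end{proof}

\begin{theorem}\label{thLocal}
Let $p>1$ and $0\le\beta\le1$, and assume \eqref{H1} and \eqref{H2}. For every $\mathring f\in X_{p,\beta}$ there are $T^*\in(0,\infty]$ and a classical solution
\[
f\in C([0,T^*),X_{p,\beta})\cap C^1((0,T^*),X_p)\cap C((0,T^*),X_{p,1})
\]
of \eqref{model} such that every classical solution with initial value $\mathring f$ is a restriction of $f$. If $\mathring f\ge0$, then $f\ge0$. If $T^*<\infty$, then $\|f(t)\|_p$ is unbounded on $[0,T^*)$.
\end{theorem}
\begin{proof}
(a) By Lemma~\ref{lemLocal}, the strong solutions starting from $\mathring f$ combine into one function $f$ on a maximal interval $[0,T^*)$. Since $T_M$ depends only on $M$, $\|f\|_p$ must be unbounded if $T^*<\infty$. Any compact subinterval of $[0,T^*)$ is covered by finitely many steps of length $T_M$, where $M$ bounds $\|f\|_p$ on it. Hence $f\ge0$ if $\mathring f\ge0$, and for $0\le\gamma\le1$ and $0\le\tau<T^*$,
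\[
f(\tau)\in X_{p,\gamma}\quad\Longrightarrow\quad f\in C([\tau,T^*),X_{p,\gamma}).
\]
We use this first with $\tau=0$ and $\gamma=\beta$. We then use it with $\gamma=1$, which is allowed for almost every $\tau$ because $\|f\|_{p,1}$ is locally integrable. This gives $f\in C((0,T^*),X_{p,1})$. Consequently $-\lambda f+F(f)\in C((0,T^*),X_p)$, and the integrated form of \eqref{abstract} shows that $f\in C^1((0,T^*),X_p)$.

(b) Let $\tilde f$ be a classical solution on $[0,T)$ with $\tilde f(0)=\mathring f$. Fix $0<t<T$ and $M>\max_{[0,t]}\|\tilde f\|_p$, and put $t_1=\min\{t,T_M\}$. For $0<\tau<t_1$, $\tilde f$ is a strong solution on $[\tau,t]$, so Lemma~\ref{lemLocal} gives $\int_\tau^{t_1}\|\tilde f\|_{p,1}\le C_M$. Letting $\tau\to0$, we see that $\tilde f$ is a strong solution on $[0,t]$. Thus $t<T^*$ and $\tilde f=f$ on $[0,t]$.
\end{proof}

\subsection{Global non-negative solutions}\label{secGlobal}
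Let $f$ be the solution of Theorem~\ref{thLocal} with $\mathring f\ge0$, and let $1\le q\le p$. Apply to \eqref{abstract} the functional $x\mapsto\sum_ii^qx_i$, which is bounded on $X_p$. By the symmetry of $k_{i,j}$, on $(0,T^*)$ we get
\begin{equation}\label{moment}
\frac d{dt}\|f\|_q=\|Af\|_q-\|f\|_{q,1}+\frac12\sum_{i,j}\bigl((i+j)^q-i^q-j^q\bigr)k_{i,j}f_if_j.
\end{equation}
All series involved converge absolutely, because $f(t)\in X_{p,1}$.

\begin{lemma}\label{lemMass}
Suppose that, for some $\omega_1\in\mathbb R$,
\begin{equation}\label{H3}
\frac{g_i-d_i}i-s_i\le\omega_1,\qquad i\ge1.
\end{equation}
Then $\|f(t)\|_1\le e^{\omega_1t}\|\mathring f\|_1$ on $[0,T^*)$.
\end{lemma}
\begin{proof}
For $q=1$ the double sum in \eqref{moment} vanishes, and by \eqref{mass} the other two terms add up to $\sum_i(g_i-d_i-is_i)f_i\le\omega_1\|f\|_1$.
\end{proof}

\begin{theorem}\label{thGlobal}
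Let $p>1$ and $0\le\beta\le1$, and assume \eqref{H1}, \eqref{H2} and \eqref{H3}. For every $\mathring f\in X_{p,\beta}^+$, problem \eqref{model} has a unique global classical solution. It is non-negative, and
\[
f\in C([0,\infty),X_{p,\beta})\cap C^1((0,\infty),X_p)\cap C((0,\infty),X_{p,1}).
\]
\end{theorem}
\begin{proof}
Suppose that $T^*<\infty$. Let $1<q\le p$ and $m=\max\{1,q-1\}$. We claim that if $\|f\|_m$ is bounded on $[0,T^*)$, then so is $\|f\|_q$.

For $j\le i$, the mean value theorem gives
\[
(i+j)^q-i^q-j^q\le q(2i)^{q-1}j\le q2^{q-1}i^mj^m,
\]
and the outer inequality is symmetric in $i$ and $j$. By \eqref{H2}, the last term of \eqref{moment} is therefore at most
\[
q2^{q-1}\kappa\|f\|_m\|f\|_{m,\alpha}\le K\|f\|_{q,\alpha},
\]
with $K$ independent of $t$. Since $\alpha<1$, there is $K'$ such that $K\lambda_i^\alpha\le\delta_q\lambda_i+K'$ for all $i$. Together with \eqref{Abound}, this turns \eqref{moment} into
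\[
\frac d{dt}\|f\|_q\le(c_q+K')\|f\|_q,
\]
and the claim follows from Gronwall's inequality.

By Lemma~\ref{lemMass}, $\|f\|_1$ is bounded on $[0,T^*)$. The claim then bounds $\|f\|_q$ for $q\le\min\{2,p\}$, next for $q\le\min\{3,p\}$, and after finitely many steps for $q=p$. This contradicts Theorem~\ref{thLocal}, so $T^*=\infty$.
\end{proof}

\begin{remark}
For $\beta=\alpha$, Theorems~\ref{thLocal} and~\ref{thGlobal} contain Theorems 3.4 and 3.7 of \cite{BJS}, whose hypotheses (2.1), (3.1) and (3.8) are our \eqref{H1}, \eqref{H2} and \eqref{H3}. The case $\beta=0$ shows that $\mathring f\in X_p^+$ already suffices for a global classical solution. Uniqueness requires neither non-negativity nor continuity in $X_{p,\alpha}$ at $t=0$.
\end{remark}

\begin{remark}
The extension to $p=1$ in \cite[Remark 3.8]{BJS} is covered as well. There \eqref{H1} is replaced by the strong sedimentation condition
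\[
\liminf_{i\to\infty}\frac1{\theta_i}\Bigl(s_i+\frac{d_i-g_i}i\Bigr)>0.
\]
For $q=1$, the right-hand side of \eqref{column} equals $\lambda_i-s_i-(d_i-g_i)/i$, so this condition gives \eqref{Abound} with $q=1$. The local theory uses \eqref{H1} and $p>1$ only through \eqref{Abound}, so Theorem~\ref{thLocal} holds for $p=1$. The condition also implies \eqref{H3}, and Lemma~\ref{lemMass} alone gives $T^*=\infty$ for non-negative data.
\end{remark}

\section{Conclusion}
The classical well-posedness of \eqref{model} follows from the bound \eqref{Abound} on the gain terms, scalar convolution estimates and the usual moment inequalities. Because the norm in time is taken before the sum over sizes, the one estimate \eqref{key} provides both the invariant ball for the contraction and the regularity of its fixed point. The existence time then depends only on the $p$-th moment, so a bound on that moment makes the solution global.

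\end{document}
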